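\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=29mm]{geometry}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\torso}[2]{#1\langle #2\rangle}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Minor-Closed Graph Classes\\ Excluding a Series-Parallel Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a minor-closed class omits a series-parallel graph if and only if its members can be assembled from graphs of bounded pathwidth in a bounded number of rounds of four operations. This answers a question raised by Chudnovsky, Codsi, Divoux, Seymour and Yepremyan, who treated classes of series-parallel graphs. Two of the four operations characterise the classes that omit an outerplanar graph.
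\end{abstract}

\section{Introduction}

Several central theorems on graph minors describe the graphs that exclude a minor of a given kind, in such a way that the description also forces some minor of that kind to be excluded. Excluding a forest corresponds in this sense to bounded pathwidth, and excluding a planar graph corresponds to bounded treewidth. Between forests and planar graphs lie the \emph{series-parallel} graphs, which are the graphs of treewidth at most 2.

Chudnovsky, Codsi, Divoux, Seymour and Yepremyan~\cite{CCDSY} call such results \emph{rough structure theorems}, and raise the question of whether there is one for excluding a series-parallel graph. Their main result describes the \emph{series-parallel} graphs that exclude a given series-parallel graph.

This paper answers the question for arbitrary graphs.

\subsection{Definitions}

Graphs are finite. A set of vertices is \emph{connected} if it induces a connected subgraph, and its \emph{neighbours} are the vertices outside it that are adjacent to one of its members. A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets} in $G$, one for each vertex of $H$, such that adjacent vertices have adjacent branch sets. If there is such a model, then $H$ is a \emph{minor} of $G$. A \emph{bond} of a connected graph is the set of edges between the two parts of a partition of its vertices into two connected sets.

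For $S\subseteq V(G)$, the \emph{torso} $\torso GS$ is the graph on $S$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $S$. The vertices of $S$ on any path of $G$ form a path of $\torso GS$, called its \emph{projection}.

A \emph{dipole} consists of two vertices joined by at least two edges. Let $T$ be a tree, and let $(G_t:t\in V(T))$ be disjoint graphs, each 2-connected or a dipole. Parallel edges are allowed here, and are disregarded when deciding whether a graph belongs to a class. For each edge $st$ of $T$, choose an edge of $G_s$ and an edge of $G_t$, with no edge chosen twice. The chosen edges are \emph{virtual}. Identify the two edges chosen for each $st$, along with their ends, and then delete all virtual edges. The result is a \emph{sum} of the \emph{summands} $G_t$. Each edge of $T$ divides the sum into two \emph{sides}, which share only the two ends of the corresponding virtual edge. The \emph{interior} of a side is obtained by deleting these two vertices.

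A graph $G$ \emph{arises} from a class $\HH$ if one of the following holds:
\begin{enumerate}[(O1)]
\item for some $S\subseteq V(G)$, both $\torso GS$ and $G-S$ are in $\HH$;
\item $G$ is a sum of graphs in $\HH$, and no cycle of any summand contains three virtual edges;
\item $G$ is a sum of graphs in $\HH$, and no bond of any summand contains three virtual edges;
\item $G$ has a plane drawing and a set $S$ of vertices on one face such that $G-S$ is in $\HH$.
\end{enumerate}
Let $\RR_{k,0}$ be the class of graphs whose blocks have pathwidth at most $k$. Let $\RR_{k,\ell+1}$ be the class of graphs in which each block is a minor of a graph that arises from $\RR_{k,\ell}$. These classes are minor-closed and increase with $\ell$. The \emph{$k$-rank} of $G$ is the least $\ell$ such that $G\in\RR_{k,\ell}$. A class has \emph{bounded rank} if it is contained in $\RR_{k,\ell}$ for some $k$ and $\ell$. \emph{Restricted rank} is defined in the same way, using only (O1) and (O2).

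\subsection{Examples}

Let $k\geq3$. An \emph{apex-forest} is a graph that becomes a forest when one vertex is deleted. Apex-forests have $k$-rank at most 1 by (O1). By (O4), Halin graphs have $k$-rank at most 1, and $r$-outerplanar graphs have $k$-rank at most $r$.

For a tree $T$ with at least one edge, the Cartesian product $T\,\square\,K_2$ is a sum of dipoles and 4-cycles, where each 4-cycle has at most two virtual edges. So it has $k$-rank at most 1 by (O2). More generally, a summand meets the condition in (O2) if its virtual edges have a common end, and it meets the condition in (O3) if it is planar with all its virtual edges on one face. A summand with only two virtual edges meets both.

The two kinds of sum must be kept apart. Every 2-connected series-parallel graph is a sum of dipoles, which meet the condition in (O2), and cycles, which meet the condition in (O3). Bounded rank limits how often the two kinds alternate.

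\subsection{Characterisations}

The two classical rough structure theorems are as follows.

\begin{theorem}[Robertson and Seymour~\cite{RS1,RS5}]\label{classical}
A minor-closed class omits a forest exactly when its pathwidth is bounded. It omits a planar graph exactly when its treewidth is bounded.
\end{theorem}

The starting point of this paper is the following step beyond forests. A class has bounded \emph{layered pathwidth} if its graphs have path decompositions and layerings in which each bag meets each layer in a bounded number of vertices.

\begin{theorem}[Dujmovi\'c, Eppstein, Joret, Morin and Wood~\cite{DEJMW}]\label{apexforest}
A minor-closed class omits an apex-forest exactly when its layered pathwidth is bounded.
\end{theorem}

The bounds in Theorem~\ref{apexforest} were later made linear~\cite{HLMR,CHJM}. Rough structure theorems are also known for excluding a ladder~\cite{HJMSW} and a grid with a fixed number of rows~\cite{Rambaud}. In addition, 2-connected graphs that exclude both an apex-forest and an outerplanar graph have bounded pathwidth~\cite{DT,HJMW}. These results restrict the excluded series-parallel graph, whereas the theorem in~\cite{CCDSY} restricts the graph from which it is excluded. The main result of this paper has neither restriction.

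\begin{theorem}\label{sp}
A minor-closed class omits a series-parallel graph exactly when its rank is bounded.
\end{theorem}

Part of the same proof gives a second characterisation.

\begin{theorem}\label{op}
A minor-closed class omits an outerplanar graph exactly when its restricted rank is bounded.
\end{theorem}

We use the following universal graphs. Let $H$ and $H'$ be graphs that each have a first and a second \emph{terminal}. Their \emph{series composition} $H\cdot H'$ identifies the second terminal of $H$ with the first terminal of $H'$, and keeps the other two as terminals. Their \emph{parallel composition} $H\parallel H'$ identifies the first terminals and identifies the second terminals. Let $D_0=\nabla_0=K_2$, and let
\[
D_{j+1}=(D_j\cdot D_j)\parallel(D_j\cdot D_j),\qquad
\nabla_{j+1}=(\nabla_j\cdot\nabla_j)\parallel K_2 .
\]
The graphs $D_j$ are the \emph{diamond graphs}. A series-parallel graph with $h\geq2$ vertices is a subgraph of a 2-tree, which is built from $2h-3$ edges by compositions. Hence it is a minor of $D_{2h}$. Each $\nabla_j$ is outerplanar, and every outerplanar graph is a subgraph of some $\nabla_j$. Theorem~\ref{sp} is contained in the next result.

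\begin{theorem}\label{main}
For every minor-closed class $\GG$, these statements are equivalent:
\begin{enumerate}[(1)]
\item $\GG$ omits a series-parallel graph,
\item $\GG$ omits a diamond graph,
\item $\GG$ has bounded rank.
\end{enumerate}
Moreover, every graph with treewidth less than $w$ and no $D_j$ minor has $6w$-rank at most $79j$.
\end{theorem}

The method comes from the proof of Theorem~\ref{apexforest} in~\cite{DEJMW}. That proof passes from blocks through the SPQR-tree to 3-connected graphs. Its key step is that the part of a tree decomposition occupied by one vertex either has small pathwidth, or branches enough to be assembled into the excluded minor. We apply this alternative to the part of a graph occupied by subgraphs of large rank. Enough branching then lets us place three such subgraphs in series, and also in parallel, and repetition produces a diamond graph. In~\cite{DEJMW}, a theorem of Dang~\cite{Dang} bounds the pathwidth of the 3-connected pieces. Halin graphs show that no such bound holds here, and most of the new work concerns 3-connected graphs.

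Section~\ref{down} proves $(3)\Rightarrow(2)\Rightarrow(1)$, and Section~\ref{up} proves $(1)\Rightarrow(3)$. Theorem~\ref{op} is proved alongside.

\section{Downward Implications}\label{down}

Diamond graphs are series-parallel, so (2) implies (1). For the other implication it helps to have universal graphs of maximum degree 3, since such a graph is a minor of $G$ only if $G$ contains a subdivision of it. Let
\[
\Gamma(H)=K_2\cdot H\cdot K_2\cdot H\cdot K_2\cdot H\cdot K_2 .
\]
Let $L_0=O_0$ be a triangle with two of its vertices as terminals, and let
\[
L_{m+1}=\Gamma(L_m)\parallel\Gamma(L_m),\qquad O_{m+1}=\Gamma(O_m)\parallel K_2 .
\]
These graphs are 2-connected and series-parallel, and have maximum degree at most 3. Each $O_m$ is outerplanar. A \emph{copy} of $L_m$ in $L_n$, or in a subdivision of $L_n$, means one that is given by this recursion, and likewise for $O_m$.

\begin{lemma}\label{hit}
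Let $S\subseteq V(G)$. If $G$ has an $L_{m+r+1}$ minor and $G-S$ has no $L_m$ minor, then $G$ has a model of $D_r$ in which every branch set meets $S$. The same holds with $O$ and $\nabla$ in place of $L$ and $D$.
\end{lemma}

\begin{proof}
We claim that $L_{m+r+1}$ has a model of $D_r$ in which each branch set contains a copy of $L_m$, and each terminal lies in the branch set of the corresponding terminal. For $r=0$, put the first and last copies in one $\Gamma(L_m)$ with the first and second terminals. For the inductive step, in each $\Gamma(L_{m+r})$, join the models in the first two copies in series and add the third copy to the last branch set. Now $G$ contains a subdivision of $L_{m+r+1}$, and $S$ meets each copy of $L_m$ in it. The proof for $O$ and $\nabla$ is the same.
\end{proof}

\begin{lemma}\label{sums}
Let $G$ be a sum as in \textup{(O2)} or \textup{(O3)}. If no summand has an $L_m$ minor, then $G$ has no $L_{m+2}$ minor. For a sum as in \textup{(O2)}, the same holds with $O$ in place of $L$.
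\end{lemma}

\begin{proof}
Let $T$ index the sum, and suppose that $G$ contains a subdivision $L$ of $L_{m+2}$. Let $X$ be a copy of $L_m$ in $L$. No summand contains all the edges of $X$, so some edge of $T$ has edges of $X$ on both sides. Since $X$ is 2-connected, it contains both vertices shared by these sides. Since $L-V(X)$ is connected and $X$ is an induced subgraph of $L$, all of $E(L)\setminus E(X)$ lies on one side. Let $e_X$ be an edge of $X$ on the other side.

Consider three distinct copies $X_1,X_2,X_3$, and let $e_i=e_{X_i}$. Each $e_i$ is separated from the other two by an edge of $T$. So there is a node $t$ such that $e_1,e_2,e_3$ come from three different components of $T-t$. Let $f_1,f_2,f_3$ be the corresponding virtual edges of $G_t$.

A cycle of $G$ through $e_1,e_2,e_3$ gives a cycle of $G_t$ through $f_1,f_2,f_3$. Suppose instead that a bond of $G$ with parts $A$ and $B$ contains $e_1,e_2,e_3$. Then $A$ and $B$ each meet both sides at $f_i$, so each contains an end of $f_i$. Their intersections with $V(G_t)$ are connected in $G_t$. Hence a bond of $G_t$ contains $f_1,f_2,f_3$.

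It remains to choose the copies. Every edge of a copy lies on a path between its terminals, and in a bond separating its terminals. For (O2), take the three copies in one $\Gamma(L_m)$. Then $e_1,e_2,e_3$ lie on a cycle, a contradiction. This also applies to $O_{m+2}$. For (O3), take one copy of $L_{m+1}$ from each half of $L$, and one copy of $L_m$ from each half of each of these. Choose in each of these four copies $X$ a bond that separates its terminals and contains $e_X$. The union is a bond of $L$, and it extends to a bond of the connected graph $G$. This is again a contradiction.
\end{proof}

Since each $L_m$ is a minor of a diamond graph, the next lemma shows that (3) implies (2).

\begin{lemma}\label{safe}
Every class of bounded rank excludes some $L_m$ as a minor. Every class of bounded restricted rank excludes some $O_m$ as a minor.
\end{lemma}

\begin{proof}
Fix $k$, and apply induction on $\ell$ to $\RR_{k,\ell}$. The graphs $L_m$ are 2-connected and contain all forests as minors, which settles $\ell=0$. Suppose that $\RR_{k,\ell}$ excludes $L_m$. Choose $r\geq2$ such that $L_m$ is a minor of $D_r$. Since $L_{m+r+1}$ is 2-connected, it suffices to show that it is not a minor of any graph $G$ that arises from $\RR_{k,\ell}$.

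For (O2) and (O3), apply Lemma~\ref{sums}. For (O1) and (O4), such a minor would give a model of $D_r$ whose branch sets all meet $S$, by Lemma~\ref{hit}. In (O1), intersecting the branch sets with $S$ gives a model of $D_r$ in $\torso GS$, which is impossible. In (O4), the model shows that $D_r$ is outerplanar, although it has a $K_{2,3}$ minor. For restricted rank, use $O$ and $\nabla$ throughout.
\end{proof}

\section{Proof that (1) implies (3)}\label{up}

Fix an integer $w\geq1$. The lemmas in this section concern graphs of treewidth less than $w$. We write $\rank(G)$ for the $6w$-rank of $G$, and $\ell$ is always a positive integer. Rank does not increase under minors, and the rank of a graph is the maximum rank of its blocks. By (O1),
\begin{equation}\label{torsobound}
\rank(G)\leq1+\max\{\rank(\torso GS),\rank(G-S)\}.
\end{equation}
In particular, deleting up to five vertices lowers the rank by at most 1.

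An \emph{$\ell$-bead} is a 2-connected subgraph of rank at least $\ell$. Every graph of rank at least $\ell$ contains one. A path or cycle \emph{threads} a bead if their intersection is a path with at least one edge. A bead \emph{links} a set $A$ to a set $B$ if it is disjoint from both and has two distinct vertices, one adjacent to $A$ and one adjacent to $B$. Three disjoint $\ell$-beads form
\begin{itemize}
\item an \emph{$\ell$-necklace} if some cycle threads all three, and
\item an \emph{$\ell$-theta} if there are disjoint connected sets $A$ and $B$ such that all three link $A$ to $B$.
\end{itemize}

The plan is to show that rank $\ell+11$ forces an $\ell$-necklace and that rank $\ell+57$ forces an $\ell$-theta. We first prove that a few disjoint paths can be rerouted to miss a bead. We then use SPQR-trees to reduce to 3-connected graphs, where rerouting gives a necklace. If there is no theta, then one bead of the necklace is shown to be planar apart from pieces with three neighbours. Rerouting bounds the rank of these pieces, and (O4) bounds the rank of the planar part.

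We use Menger's theorem in the following form, due to Perfect~\cite{Perfect}. Let $S$ and $U$ be disjoint sets of vertices. Say that $I\subseteq U$ is \emph{reachable} from $S$ if $I$ is the set of ends of disjoint paths that start in $S$ and meet $U$ only at their ends. Then the reachable sets are the independent sets of a matroid.

\subsection{Branching and Rerouting}

The first lemma is the alternative between small pathwidth and branching. The device of either packing or hitting the subgraphs that are hard for an induction is taken from~\cite{GridRevisited,HLMR2}.

\begin{lemma}\label{claw}
If $\rank(G)\geq\ell+1$, then $G$ has four disjoint connected subgraphs of rank at least $\ell$, and a connected set that is disjoint from them and adjacent to each.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $G$ is connected. We construct connected sets $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_n=V(G)$, and sets $Z_i\subseteq A_i$ of size at most $3w$, such that every edge leaving $A_i$ has an end in $Z_i$. Let $A_0=Z_0$ be a single vertex.

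Given $A_i\neq V(G)$, consider the connected subgraphs of $G-A_i$ that have rank at least $\ell$ and are adjacent to $A_i$. No four are disjoint. A family of subtrees of a tree with no four disjoint members is hit by three nodes. Applying this to a tree decomposition of $G-A_i$ gives a set $Z$ of at most $3w$ vertices that hits all these subgraphs. Let $C_i$ be the union of the components of $G-A_i-Z$ that are adjacent to $A_i$. Then $\rank(C_i)<\ell$. Let $Z_{i+1}$ be the set of vertices in $Z$ adjacent to $A_i\cup V(C_i)$, and let $A_{i+1}=A_i\cup V(C_i)\cup Z_{i+1}$.

Let $S=\bigcup_iZ_i$. The sets $Z_i\cup Z_{i+1}$ form a path decomposition of $\torso GS$, so this torso has rank 0. Each component of $G-S$ lies in some $C_i$. By \eqref{torsobound}, $\rank(G)\leq\ell$, a contradiction.
\end{proof}

A \emph{task} asks for one of the following:
\begin{enumerate}[(a)]
\item $s$ disjoint paths between two given sets of vertices, where $s\leq3$;
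\item two disjoint paths, each with given ends.
\end{enumerate}
The next lemma is in the spirit of the irrelevant vertex method~\cite{RS21}. Its proof for (b) is close to the analysis of vital linkages of order 2 by Mayhew, Whittle and van Zwam~\cite{MWZ}.

\begin{lemma}\label{avoid}
Let $Y$ be a subgraph of $G$ with $\rank(Y)\geq\ell+8$. Every task that has a solution in $G$ has a solution that is disjoint from some $\ell$-bead in $Y$.
\end{lemma}

\begin{proof}
We first show that a graph of rank at least $\ell+h$ has a model of a connected graph of pathwidth at least $h$, in which every branch set contains an $\ell$-bead. This is clear for $h=0$. For $h\geq1$, apply Lemma~\ref{claw}. By induction, find models in three of the four subgraphs, and extend each to cover its subgraph. Use the fourth subgraph together with the connected set as one more branch set. In a path decomposition of width $h-1$ of the resulting minor, each of the three smaller minors would fill a bag. The middle one of these bags would separate the other two minors, which the extra branch set prevents.

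Take such a model in $Y$ with $h=8$, and suppose that every solution meets every branch set. As long as the task remains solvable, contract an edge inside a branch set or delete a vertex that is in no branch set. Here the given vertices and sets are replaced by their images. The final graph $G^*$ has pathwidth at least 8.

Solutions in $G^*$ lift to $G$, so they still meet every branch set. It follows that \emph{every solution in $G^*$ uses every vertex}. Indeed, an unused vertex could be deleted, or contracted into a neighbour in its own branch set. We deduce that $G^*$ has pathwidth at most 7.

\emph{Case (a).} Let the two sets be $S$ and $U$. Consider the separations $(A,B)$ of $G^*$ with $S\subseteq A$, $U\subseteq B$ and $|A\cap B|=s$. They have minimum order, so by submodularity they form a lattice, with join $(A\cup A',B\cap B')$ and meet $(A\cap A',B\cup B')$. Let $(A_1,B_1)<\dots<(A_n,B_n)$ be a maximal chain, and let $Z_i=A_i\cap B_i$.

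Suppose that a vertex $v$ is in no $Z_i$. Then for some $j$, we have $v\notin A_i$ for $i\leq j$ and $v\notin B_i$ for $i>j$. Since $G^*-v$ has no solution, Menger's theorem gives a member $(A,B)$ of the lattice with $v\in A\cap B$. Take its join with $(A_j,B_j)$ and then the meet with $(A_{j+1},B_{j+1})$, omitting a step if the index is out of range. The result still has $v$ in its separator, so it extends the chain. This contradiction shows that the $Z_i$ cover $G^*$. Hence the sets $Z_i\cup Z_{i+1}$, where $Z_{n+1}=\emptyset$, form a path decomposition of width at most 5.

\emph{Case (b).} Let $(P,Q)$ be a solution. Both paths are induced, since a shortcut would leave a vertex unused. The \emph{core} of a path is what remains after deleting its first two and last two vertices. Let $P'\subseteq P$ and $Q'\subseteq Q$ be subpaths, not both empty. We claim that some end of one of them has no neighbour in the core of the other. Otherwise both cores are non-empty. We can then join the ends of $P'$ through the core of $Q'$, and the ends of $Q'$ through the core of $P'$. This gives a solution that misses the second vertex of $P'$, proving the claim.

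Start with $P'=P$ and $Q'=Q$. Repeatedly record the vertices of $P'\cup Q'$ outside the two cores as a bag, and then delete an end given by the claim. A vertex stays in the bag from its first appearance until it is deleted, and at that time all its remaining neighbours are in the bag. This is a path decomposition of width at most 7.
\end{proof}

\subsection{SPQR-Trees}

Tutte~\cite{Tutte66} proved that every 2-connected graph $G$ is a sum of cycles, dipoles and simple 3-connected graphs. The tree indexing this sum is an \emph{SPQR-tree}. Each side, together with its virtual edge $xy$, is 2-connected or a dipole. So each side contains an $xy$-path, and $G$ contains a subdivision of each summand. By Menger's theorem, the $xy$-path can be chosen to thread any given bead in the interior of the side.

\begin{lemma}\label{spqr}
Let $m\geq\ell$ and $\rank(G)\geq m+2$. If $G$ has no $\ell$-necklace, or if $G$ has no $\ell$-theta, then $G$ contains a subdivision of a 3-connected graph of rank at least $m$.
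\end{lemma}

\begin{proof}
We may assume that $G$ is 2-connected. Let $T$ be an SPQR-tree, with summands $G_t$. Cycles and dipoles have rank 0, so suppose for a contradiction that every $G_t$ has rank less than $m$.

Call an edge of $T$ \emph{heavy} if the interiors of both its sides have rank at least $\ell$. For each component $T'$ of the forest obtained by deleting the heavy edges, let $G_{T'}$ be the sum along $T'$, in which the virtual edges of heavy edges are retained. Then $G$ is a sum of the graphs $G_{T'}$.

Orient each edge of $T'$ away from a side whose interior has rank less than $\ell$, and let $t$ be a sink. Consider an edge of $T'$ at $t$. Its far side has an interior of rank less than $\ell$, so no heavy edge lies beyond it. Thus $G_{T'}-V(G_t)$ is the disjoint union of these interiors. The torso of $V(G_t)$ in $G_{T'}$ is a subgraph of $G_t$. By \eqref{torsobound}, $\rank(G_{T'})\leq m$.

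Each virtual edge of $G_{T'}$ can be replaced by a path that threads an $\ell$-bead in the interior of its far side. So a cycle of $G_{T'}$ through three virtual edges gives an $\ell$-necklace in $G$, and a bond through three virtual edges gives an $\ell$-theta. By assumption, the sum of the graphs $G_{T'}$ is therefore as in (O2) or as in (O3). Hence $\rank(G)\leq m+1$, a contradiction.
\end{proof}

\subsection{Finding a Necklace}

\begin{lemma}\label{necklace}
If $\rank(G)\geq\ell+11$, then $G$ has an $\ell$-necklace.
\end{lemma}

\begin{proof}
A subdivision of an $\ell$-necklace is an $\ell$-necklace. So by Lemma~\ref{spqr}, it suffices to consider a 3-connected graph $G$ of rank at least $\ell+9$. By Lemma~\ref{claw}, there are disjoint $\ell$-beads $X_1$ and $X_2$, and a component $Y$ of $G-V(X_1\cup X_2)$ that is adjacent to both and has rank at least $\ell+8$. By Lemma~\ref{avoid}, there are three disjoint paths $P_1,P_2,P_3$ from $X_1$ to $X_2$ that miss an $\ell$-bead $X_3\subseteq Y$. We may assume that they meet $X_1\cup X_2$ only at their ends.

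Let $U=V(X_1\cup X_2\cup P_1\cup P_2\cup P_3)$. Some pair in $U$ is reachable from $X_3$. By the choice of $Y$, so is some vertex outside $X_1$, and so is some vertex outside $X_2$. By matroid augmentation, some reachable pair $\{y,z\}$ lies in neither $X_1$ nor $X_2$. Thus some $yz$-path $R$ threads $X_3$ and has no internal vertex in $U$.

If $y$ and $z$ lie on the same $P_i$, then replace the part of $P_i$ between them by $R$. Otherwise, name them so that $y\notin V(X_2)$ and $z\notin V(X_1)$. If $y\notin V(X_1)$, then extend $R$ to $X_1$ along the path $P_i$ that contains $y$. Extend $R$ from $z$ to $X_2$ in the same way. In both cases we obtain a path from $X_1$ to $X_2$ that threads $X_3$ and is disjoint from one of $P_1,P_2,P_3$. These two paths extend to a cycle threading $X_1,X_2,X_3$.
\end{proof}

\begin{lemma}\label{chain}
Let $x$ and $y$ be distinct vertices in a 2-connected graph that has a necklace. Then some $xy$-path threads two beads of the necklace.
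\end{lemma}

\begin{proof}
Let $C$ be a cycle threading the three beads. Take two disjoint paths from $\{x,y\}$ to the union of $C$ and the beads. By passing to their ends, we may assume that $x$ and $y$ are in this union.

If both are in one bead $X$, then join them within $X$, by disjoint paths, to the two ends of $C\cap X$. The rest of $C$ threads the other two beads. Otherwise each bead contains at most one of $x$ and $y$. By 2-connectivity, $C$ can be rerouted inside the beads so that it contains $x$ and $y$. One of its two $xy$-paths contains edges of two beads, and it threads both.
\end{proof}

\subsection{Braces}

A \emph{brace} on three distinct vertices $a,b,c$ is a pair of disjoint connected sets that avoid $a,b,c$ and are each adjacent to all three. Say that $G$ is \emph{3-connected to} $a,b,c$ if every non-empty set of vertices avoiding $a,b,c$ has at least three neighbours. We use the following form of the tripod theorem.

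\begin{theorem}[\cite{RS9}; see {\cite[(3.5)]{RST}}]\label{tripod}
Let $G$ be 3-connected to $a,b,c$. Then $G$ can be drawn in a disc with $a,b,c$ on the boundary, or there are three disjoint, possibly trivial, paths from $a,b,c$ to vertices $a',b',c'$ and a brace on $a',b',c'$ that avoids these paths.
\end{theorem}

In the second outcome, choose the paths and the brace $(W_1,W_2)$ with $W_1\cup W_2$ maximal. Then the neighbours of $W_1\cup W_2$ are exactly $a',b',c'$. Indeed, a neighbour outside the paths could be added to the brace. If $W_1$, say, had a neighbour $v\neq a'$ on the $aa'$-path, then the part of this path after $v$ could be added to $W_2$, with $v$ replacing $a'$.

Given $Z\subseteq V(G)$ and a 3-element set $N\subseteq Z$, let $C_N$ be the union of the components of $G-Z$ whose set of neighbours is $N$. A non-empty $C_N$ is a \emph{cell}.

\begin{lemma}\label{cells}
For any distinct vertices $a,b,c$ of $G$, there is a set $Z\supseteq\{a,b,c\}$ such that:
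\begin{enumerate}[(i)]
\item each component of $G-Z$ has at most three neighbours;
\item each cell $C_N$ contains a brace on $N$;
\item $\torso GZ$ is 3-connected to $a,b,c$, and can be drawn in a disc with $a,b,c$ on the boundary.
\end{enumerate}
Moreover, $G$ has a model of $\torso GZ$ in which each vertex of $Z$ lies in its own branch set.
\end{lemma}

\begin{proof}
The set $V(G)$ satisfies (i) and (ii). Choose $Z\supseteq\{a,b,c\}$ minimal with these two properties. If a connected set in $\torso GZ$ avoided $a,b,c$ and had at most two neighbours, then it could be removed from $Z$. So $\torso GZ$ is 3-connected to $a,b,c$.

Suppose that there is no drawing as in (iii). Then $\torso GZ$ has a brace $(W_1,W_2)$ on a set $N'$, such that $W_1\cup W_2$ avoids $a,b,c$ and has no neighbours outside $N'$. For each cell $C_N$ such that $N$ meets $W_i$, add to $W_i$ the $i$-th set of a brace in $C_N$. Add each remaining component of $G-Z$ that has at most two neighbours and is adjacent to just one $W_i$ to that $W_i$. This gives a brace on $N'$ in $G$. So $Z\setminus(W_1\cup W_2)$ satisfies (i) and (ii), contrary to minimality.

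For the model, contract each component with two neighbours into one of them. In each cell $C_N$, contract the two sets of a brace into two different vertices of $N$.
\end{proof}

We now extend Lemma~\ref{avoid} to braces, by showing that five tasks certify the existence of a brace even when they are solved independently.

\begin{lemma}\label{brace}
If $G$ has a brace on $a,b,c$ and $\rank(G)\geq\ell+41$, then some brace on $a,b,c$ is disjoint from some $\ell$-bead in $G-\{a,b,c\}$.
\end{lemma}

\begin{proof}
Let $(W_1,W_2)$ be a brace. Choose $p\in W_1$, $q\in W_2$, and a set $K$ avoiding $a,b,c,p,q$, such that:
\begin{itemize}
\item all neighbours of $K$ are in $\{c,p,q\}$, and
\item there are a $cp$-path and a $cq$-path with their internal vertices in $W_1\cap K$ and $W_2\cap K$ respectively.
\end{itemize}
This is possible with $K=\emptyset$. Make the choice with $K$ as large as possible. The sets $W_1\setminus K$ and $W_2\setminus K$ are connected, and each is adjacent to $a$ and $b$. Let $Y$ be a component of $G-\{a,b,c,p,q\}$ of rank at least $\ell+40$.

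Suppose that $Y$ lies in $K$. By Lemma~\ref{avoid}, $G[K\cup\{p,q\}]$ has two disjoint paths from neighbours of $c$ to $\{p,q\}$ that miss an $\ell$-bead in $Y$. Adding them to $W_1\setminus K$ and $W_2\setminus K$ gives the required brace.

So assume that $Y$ lies in $J=G-K-c$. Consider the following tasks:
\begin{enumerate}[(T1)]
\item disjoint paths in $J$ from $a$ to $p$ and from $b$ to $q$;
\item disjoint paths in $J$ from $a$ to $q$ and from $b$ to $p$;
\item two disjoint paths in $J-\{a,b\}$ from neighbours of $a$ to $\{p,q\}$;
\item two disjoint paths in $J-\{a,b\}$ from neighbours of $b$ to $\{p,q\}$;
\item three disjoint paths in $J-\{a,b,p,q\}$ from neighbours of $\{a,b\}$ to neighbours of $\{p,q\}$.
\end{enumerate}
Omit (T5) if an edge joins $\{a,b\}$ to $\{p,q\}$. The sets $W_i\setminus K$ provide solutions to (T1)--(T4). Suppose that (T5) is present and has no solution. Then at most two vertices outside $\{a,b,p,q\}$ separate $\{a,b\}$ from $\{p,q\}$ in $J$. One of them, $y$, is in $W_1$, and the other, $z$, is in $W_2$. Add to $K$ the components of $J-\{y,z\}$ that contain $p$ or $q$, and replace $p,q$ by $y,z$. This contradicts the choice of $K$.

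Apply Lemma~\ref{avoid} to the tasks in turn, each time inside the bead found before. We obtain an $\ell$-bead $X\subseteq Y$ such that each task has a solution avoiding $X$. Let $J'$ be obtained from $J-V(X)$ by adding $c$ with just the edges $cp$ and $cq$. A brace on $a,b,c$ in $J'$ extends through $K$ to one in $G-V(X)$, so it suffices to find a brace in $J'$. Apply Lemma~\ref{cells} to $J'$, obtaining $Z$.

Suppose that neither $p$ nor $q$ is in a cell. If $p\in Z$, let $p'=p$. Otherwise the component of $J'-Z$ containing $p$ has exactly one neighbour besides $c$; call it $p'$. Define $q'$ similarly. Extend the paths of (T1) to $c$ and project them. This gives paths in $\torso{J'}Z$ from $a$ and $b$ to $c$ that meet only at $c$, with last edges $p'c$ and $q'c$ respectively. From (T2) we get such paths with the last edges exchanged. But in a disc with $a,b,c$ on the boundary, such a pair of paths determines the order of its last edges at $c$. This is a contradiction.

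So $p$ or $q$ is in a cell $C_N$, and $c\in N$. Both sets of a brace in $C_N$ are adjacent to $c$, so $C_N$ contains both $p$ and $q$. If $N$ contains neither $a$ nor $b$, then (T5) is present, and its three paths all meet the 2-element set $N\setminus\{c\}$. If $N$ contains $a$ but not $b$, then both paths of (T4) contain the third vertex of $N$. The opposite case is excluded by (T3). Hence $N=\{a,b,c\}$, and $C_N$ contains the desired brace.
\end{proof}

\subsection{Finding a Theta}

First observe that if a minor of $G$ has an $\ell$-theta, then so does $G$. For each bead $X$ of the theta, choose one edge of $G$ for each edge of $X$, and join their ends by a minimal tree in each branch set. This gives a 2-connected subgraph of $G$ with $X$ as a minor. The sets $A$ and $B$ can be extended within two different branch sets until they are adjacent to it.

\begin{lemma}\label{theta}
If $\rank(G)\geq\ell+57$, then $G$ has an $\ell$-theta.
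\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{spqr}, we may pass to a 3-connected graph $G$ of rank at least $\ell+55$ with no $\ell$-theta. By Lemma~\ref{necklace}, some cycle $C$ threads three disjoint $(\ell+44)$-beads $X_0,X_1,X_2$. By Lemma~\ref{spqr}, $X_0$ contains a subdivision $Y$ of a 3-connected graph, with
\begin{equation}\label{bigY}
\rank(Y)\geq\ell+42.
\end{equation}
We contradict \eqref{bigY} in four steps.

\medskip\noindent\emph{Step 1: Placing two beads.}
Let $Q$ be the subpath of $C$ from $X_1$ to $X_2$ with no internal vertex in $X_0\cup X_1\cup X_2$. For $i\in\{1,2\}$, let $q_i$ be its end in $X_i$, and let $x_i$ be the other end of $C\cap X_i$. Let $U=X_1\cup Q\cup X_2$.

Since $X_0$ is 2-connected, the pair $\{x_1,x_2\}\subseteq V(U)$ is reachable from the branch vertices of $Y$. Since $G$ is 3-connected, this pair extends to a reachable triple $\{x_1,x_2,x_3\}$. Let $M$ be the union of $Y$ and the three paths. Then $M$ meets $U$ only in $x_1,x_2,x_3$.

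We claim that these three vertices can be named $a,b,c$ so that $U$ contains connected sets $U_a\ni a$, $U_b\ni b$, $U_c\ni c$ and $\ell$-beads $X_a,X_b$, all five disjoint, where $X_a$ links $U_a$ to $U_c$ and $X_b$ links $U_b$ to $U_c$.

By symmetry, $x_3\notin V(X_2)$. Let $b=x_2$. Choose an $\ell$-bead $X_b$ in $X_2-\{x_2,q_2\}$ and an $x_2q_2$-path in $X_2$ that threads it. The part of this path before $X_b$ is $U_b$. The part after $X_b$, together with $Q$, goes into $U_c$. If $x_3\notin V(X_1)$, then do the same in $X_1$, with $a=x_1$ and $c=x_3$.

Now suppose that $x_3\in V(X_1)$. By Lemma~\ref{necklace}, $X_1-\{x_1,x_3\}$ has an $\ell$-necklace. By Lemma~\ref{chain}, some $x_1x_3$-path in $X_1$ threads two of its beads. Let $F$ be the union of this path and these two beads, and let $R$ be a shortest path in $X_1$ from $q_1$ to $F$. Let $X_a$ be one of the two beads that $R$ misses. Then $F-V(X_a)$ has two components, one containing $x_1$ and the other $x_3$. Put $R$ and the component that it meets into $U_c$, let $U_a$ be the other component, and name $a$ and $c$ accordingly. This proves the claim.

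\medskip\noindent\emph{Step 2: A restriction on paths.}
Apply Lemma~\ref{cells} to $M$ and $a,b,c$, obtaining $Z$. Let $M_0=\torso MZ$. We claim that for $M'\in\{M,M_0\}$:
\begin{enumerate}
\item[$(*)$] if $P$ is an $ab$-path in $M'-c$, then the component of $M'-V(P)$ containing $c$ has no $\ell$-bead that avoids $c$.
\end{enumerate}
Suppose that $X$ is such a bead. The graph $M'$ becomes 2-connected when the triangle $abc$ is added. So some pair in $V(P)\cup\{c\}$ is reachable from $X$ in $M'$. Since $\{c\}$ is reachable, we can choose the pair to contain $c$. Add the internal vertices of the two paths to $U_a\cup V(P)\cup U_b$ and to $U_c$ respectively. Then $X,X_a,X_b$ all link these two sets. This is an $\ell$-theta in $M'\cup U$, which is a minor of $G$. Hence $(*)$ holds.

No component of $M-Z$ with at most two neighbours contains a branch vertex of $Y$. Otherwise, one of the three paths from Step 1 would avoid these neighbours, and hence the component. Then at most two vertices would separate two branch vertices in $Y$. Thus every component of $Y-Z$ is a path or lies in a cell.

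\medskip\noindent\emph{Step 3: The planar part.}
We find an induced $ab$-path $P$ in $M_0-c$ such that $M_0-V(P)$ is connected, and $V(P)\cup\{c\}$ lies on one face in a plane drawing of $M_0$. If $ab$ is an edge of $M_0$, then this edge will do, by Lemma~\ref{cells}(iii).

Otherwise $|Z|\geq4$, since if $Z=\{a,b,c\}$ then the branch vertices of $Y$ lie in a cell, which makes $ab$ an edge. So adding the triangle $abc$ to $M_0$ gives a 3-connected graph, which has a plane drawing with outer face $abc$. Face boundaries in a 3-connected plane graph are induced non-separating cycles~\cite{Tutte63}. The boundary of the inner face at $ab$ is not the triangle $abc$, so it avoids $c$. Deleting the edge $ab$ from this boundary gives the required path $P$.

By $(*)$, $M_0-V(P)-c$ has rank less than $\ell$. By (O4), $\rank(M_0)\leq\ell$.

\medskip\noindent\emph{Step 4: The cells.}
Suppose that a cell $C_N$ has rank at least $\ell+41$. Apply Lemma~\ref{brace} to $M[V(C_N)\cup N]$. Thus $C_N$ contains a brace $(W_1,W_2)$ on $N$ and an $\ell$-bead $X$ disjoint from it. Since $N$ is a triangle of $M_0$ and $P$ is induced, some $c'\in N$ is not on $P$. Follow a path from $X$ to $c'$ through $C_N$ until it first meets $W_1\cup W_2\cup\{c'\}$. By symmetry, it does not stop in $W_1$. So $X$ is joined to $c'$ through $C_N-W_1$.

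Lift $P$ to a path $\widehat P$ in $M$ as follows. If $P$ has an edge within $N$, then route it through $W_1$. Route each other edge of $P$ that is not in $M$ through a component of $M-Z$ adjacent to both its ends. No component is used twice, since $P$ is induced. A component with two neighbours outside $P$ is not used at all. Since $M_0-V(P)$ is connected, it follows that $c$ and $c'$ are in the same component of $M-V(\widehat P)$. This component also contains $X$, contrary to $(*)$.

Hence $\rank(Y-Z)\leq\ell+40$. The torso $\torso Y{Z\cap V(Y)}$ is a subgraph of $M_0$, so it has rank at most $\ell$. By \eqref{torsobound}, $\rank(Y)\leq\ell+41$, which contradicts \eqref{bigY}.
\end{proof}

\subsection{Assembling the Minor}

Let $H$ be a connected graph with two terminals that are exchanged by an automorphism. A model of $H$ is \emph{rooted} at $x,y$ if the branch sets of the terminals contain $x$ and $y$ respectively. Say that $\ell$ \emph{forces} $H$ if every 2-connected graph of rank at least $\ell$ has a model of $H$ rooted at any two given distinct vertices. For example, 1 forces $K_2$.

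\begin{lemma}\label{force}
If $\ell$ forces $H$, then $\ell+11$ forces $H\cdot H$, and $\ell+8$ forces $H\parallel K_2$. If $\ell$ forces $H\cdot H$, then $\ell+57$ forces $H\parallel H$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be distinct vertices in a 2-connected graph of at least the stated rank.

For the first claim, Lemmas~\ref{necklace} and~\ref{chain} give an $xy$-path threading two disjoint $\ell$-beads. In each bead, take a model of $H$ rooted where the path enters and leaves, and extend these models along the path.

For the second claim, Lemma~\ref{avoid} gives an $xy$-path $P$ that misses an $\ell$-bead. Join the bead to $P$ by two disjoint paths. The bead supplies $H$, and the part of $P$ between the two paths supplies $K_2$.

For the third claim, take an $\ell$-theta from Lemma~\ref{theta}, and replace its sets $A$ and $B$ by minimal trees. We obtain vertices $u,v$ and subgraphs $F_1,F_2,F_3$ that pairwise meet only in $u$ and $v$, where each $F_i$ is the union of a bead and a $uv$-path threading it. Each $F_i+uv$ is 2-connected. Each $F_i$ has a model of $H\cdot H$ rooted at $u,v$, and hence one of $H$. As in Lemma~\ref{chain}, we may assume that $x$ and $y$ are in $F_1\cup F_2\cup F_3$.

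If both are in one $F_i$, then join them to $\{u,v\}$ by disjoint paths in $F_i$, and use the models of $H$ in the other two subgraphs. Otherwise, say $x$ is in $F_1-\{u,v\}$ and $y$ is in $F_2-\{u,v\}$. Extend the model of $H\cdot H$ in $F_1$ to cover $F_1$, and merge the branch sets of a copy of $H$ that covers $x$. This leaves a model of $H$ rooted at $u,v$ in which $x$ shares a branch set with $u$, say. Add $F_2-u$ to the branch set of $v$, and take the second copy of $H$ from $F_3$.
\end{proof}

\begin{proof}[Proof that (1) implies (3)]
Suppose that $\ell$ forces $D_j$, and let $H=D_j\cdot D_j$. By Lemma~\ref{force}, $\ell+11$ forces $H$, then $\ell+22$ forces $H\cdot H$, and then $\ell+79$ forces $H\parallel H=D_{j+1}$. So $79j+1$ forces $D_j$. Hence a graph with treewidth less than $w$ and no $D_j$ minor has $6w$-rank at most $79j$.

If $\GG$ omits a series-parallel graph, then it omits some $D_j$. Since $D_j$ is planar, $\GG$ has bounded treewidth by Theorem~\ref{classical}. Thus $\GG$ has bounded rank.
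\end{proof}

\begin{proof}[Proof of Theorem~\ref{op}]
One direction is Lemma~\ref{safe}. For the other, note that only (O1) and (O2) are used in Lemmas~\ref{claw}, \ref{avoid} and~\ref{necklace}, in the necklace case of Lemma~\ref{spqr}, and in the first two claims of Lemma~\ref{force}. These statements therefore hold for restricted rank. So restricted rank $19j+1$ forces $\nabla_j$. A class that omits an outerplanar graph omits some $\nabla_j$ and has bounded treewidth, and hence has bounded restricted rank.
\end{proof}

The constants above have not been optimised. Even so, the bounds are polynomial. Let $H$ be a series-parallel graph with $h\geq2$ vertices. The treewidth of $H$-minor-free graphs is polynomial in $h$ by a theorem of Chekuri and Chuzhoy~\cite{CC}, and $H$ is a minor of $D_{2h}$. By Theorem~\ref{main}, every $H$-minor-free graph is in $\RR_{k,158h}$ for some $k$ polynomial in $h$.

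\end{document}
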